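\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\hk}{\widehat{\kappa}}

\begin{document}

\title[Families of permutations that destroy progressions]{Large families of permutations that destroy \\ arithmetic progressions in Elementary $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a finite abelian group $G$, let $M(G)$ be the largest size of a family of permutations of $G$ in which no two members send the same triple to a nontrivial 3-term arithmetic progression. A theorem of Elkies and Swaminathan says that an elementary $p$-group $G$ of order $q$ has $M(G) \geq 2$ exactly when $q$ is odd and greater than $7$. For odd $q$, a simple count gives $M(G) \leq q-2$. In this paper, we show that $M(G) = q^{1-o(1)}$ as $q \to \infty$ through all odd prime powers, and that the upper bound is sharp up to a factor $O(\log q)$ when the rank is fixed and up to a factor $O((\log q)^4)$ when $p$ is fixed. We also prove that $M(G) \gg n/\log n$ for abelian groups of order $n$ and bounded rank, and in particular for all cyclic groups.
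\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group with at least two elements. An \emph{arithmetic progression} (AP) in $G$ is a triple $(a,b,c)$ with $b-a = c-b \neq 0$, and a permutation of $G$ is \emph{AP-destroying} if it carries no AP to an AP. We call permutations $\pi_1, \dots, \pi_m$ of $G$ \emph{mutually AP-destroying} if $\pi_i \pi_j^{-1}$ is AP-destroying whenever $i \neq j$, and we write $M(G)$ for the largest size of such a family. In other words, $M(G)$ is the number of pairwise disjoint copies of the set of APs of $G$ that fit on one set of $|G|$ points. Thus $G$ has an AP-destroying permutation if and only if $M(G) \geq 2$. For a prime power $q = p^k$, we abbreviate $M((\ZZ/p\ZZ)^k)$ to $M(q)$.

Most earlier work asks whether $M(G) \geq 2$. Hegarty~\cite{heg} conjectured that this holds for $\ZZ/n\ZZ$ unless $n \in \{2,3,5,7\}$, and Hegarty and Martinsson~\cite{hm} proved it for large $n$. Elkies and Swaminathan~\cite{es} showed that $M(q) \geq 2$ if and only if $q$ is odd and $q > 7$. Sawhney and Stoner~\cite{ss} then proved Hegarty's conjecture in full, and also treated all abelian groups of odd order. Larger families have been studied when $p=3$. Here the APs are the ordered lines of $\mathrm{AG}(k,3)$, so $M(3^k)$ is the largest number of \emph{mutually orthogoval} copies of this affine space, in the sense of Colbourn et al.~\cite{cij} and Saaltink~\cite{saa}. The classical large set of Steiner triple systems of order $9$ gives $M(9)=7$. Saaltink found by computer that $M(27) \geq 8$, deduced that $M(3^k) \geq 7$ for all $k \geq 2$, and noted the upper bound $3^k-2$. We know of no earlier lower bound for $M(q)$ that grows with $q$. Our main theorem determines the exponent of growth:

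\begin{theorem}\label{thm:main}
There are absolute constants $c, C > 0$ such that for every odd prime power $q = p^k$,
\[
q \exp\bigl(-C (\log q)^{1/3}\bigr) \leq M(q) \leq q-2 .
\]
In particular, $M(q) = q^{1-o(1)}$. Moreover,
\[
M(q) \geq \frac{c\, q}{(p \log q)^4} \qquad \text{and} \qquad M(q) \geq \frac{c_k\, q}{\log q},
\]
where $c_k > 0$ depends only on $k$.
\end{theorem}

The last bound is a special case of the next result, which for $r=1$ applies to the cyclic groups of Hegarty's conjecture.

\begin{theorem}\label{thm:rank}
For each $r \geq 1$ there is a constant $c_r > 0$ such that every abelian group $G$ of order $n \geq 2$ generated by $r$ elements satisfies
\[
\frac{c_r\, n}{\log n} \leq M(G) \leq n-1 .
\]
\end{theorem}

We have not computed the constants, so these two theorems are informative only for large groups. The following explicit bound improves on~\cite{es} for every odd $q$ that is not prime, and on the bounds of~\cite{saa} for $M(3^k)$ for every $k \geq 3$.

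\begin{theorem}\label{thm:explicit}
If $p$ is an odd prime and $k \geq 2$, then $M(p^k) \geq p^{\lfloor 2k/3 \rfloor} + 1$.
\end{theorem}

\begin{remark}
The bound $q-2$ is attained for $q = 3, 9$ but not for $q = 5, 7$. Theorem~\ref{thm:main} falls short of determining the order of magnitude of $M(q)$: we have been unable to decide whether $M(q) \geq cq$ for an absolute constant $c>0$.
\end{remark}

Theorems~\ref{thm:main} and~\ref{thm:rank} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}. The idea of the main proof is to split a set of $|G|$ points into classes, place each class in $G$ as an AP-free set, and translate the classes by amounts that depend on a parameter $t$. With translations taken from a finite field, no triple becomes an AP for two values of $t$. The resulting maps are not bijections, but a matching argument turns them into bijections by moving each point by an element of a set $E$ of polylogarithmic size. We keep the translations in a region that is additively independent of $E$, so that these corrections create no common APs. The cost is a factor comparable to the size of a sumset of $E$.

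Several ingredients are borrowed. The AP-free sets are Behrend's~\cite{beh}. We obtain expansion from random Cayley graphs, as in Alon and Roichman~\cite{ar}, and additive independence from power sums, as in Bose and Chowla~\cite{bc}. The matching in Section~\ref{sec:rank} is a discrete relative of the minimax grid matching theorem of Shor and Yukich~\cite{sy}, and we obtain it by the familiar device of building a transport from a solution of Poisson's equation. Quadratic maps, which we use in Section~\ref{sec:explicit}, were used to destroy APs in~\cite{hm}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rank}}\label{sec:proof}

For a map $f \colon X \to G$ and a triple $\bx = (x_1,x_2,x_3) \in X^3$, put
\[
\Delta f(\bx) = f(x_1) - 2f(x_2) + f(x_3),
\]
and write $\Delta \bx$ when $f$ is the identity. A triple is \emph{nonconstant} if its entries are not all equal, so the APs are the nonconstant triples with $\Delta \bx = 0$. The domain of our permutations may be replaced by any set $X$ of size $|G|$. Bijections $\pi_t \colon X \to G$ are then mutually AP-destroying if and only if each nonconstant $\bx \in X^3$ satisfies $\Delta \pi_t(\bx) = 0$ for at most one $t$.

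The upper bounds follow at once. Fix distinct $x_1, x_2 \in X$. For each $t$ there is exactly one $x_3$ with $\Delta\pi_t(x_1,x_2,x_3) = 0$, and different $t$ give different $x_3$. We always have $x_3 \neq x_2$, and $x_3 \neq x_1$ if $|G|$ is odd. Hence $M(G) \leq |G|-1$, and $M(G) \leq |G|-2$ if $|G|$ is odd.

For a nonempty set $S \subset G$, let
\[
D(S) = \{ \Delta \bx - \Delta \bx' : \bx, \bx' \in S^3 \}.
\]
This set is symmetric, and it contains $S-S$ and every $\Delta\bx$ with $\bx \in S^3$. Call a family of maps $f_t \colon Y \to G$ $(t \in T)$ \emph{separating} if $t \mapsto \Delta f_t(\by)$ is injective for every nonconstant $\by \in Y^3$. The basic example is the family $f_t(y) = ty$, where $Y$ is an AP-free subset of a finite field and $t$ runs over the field. The next lemma is the basis of all the constructions in this section:

\begin{lemma}\label{lem:round}
Let $S, E \subset G$, and let $f_t \colon Y \to S$ $(t \in T)$ be a separating family. Let $X$ be a set of size $|G|$, with maps $\omega \colon X \to Y$ and $a \colon X \to G$. Suppose that
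\begin{enumerate}
\item[(i)] $D(S) \cap D(E) = \{0\}$;
\item[(ii)] $\Delta a(\bx) \notin D(E)$ for every nonconstant $\bx \in X^3$ on which $\omega$ is constant;
\item[(iii)] for each $t \in T$ there is a bijection $\pi_t \colon X \to G$ such that
\[
\pi_t(x) \in a(x) + f_t(\omega(x)) + E \qquad \text{for all } x \in X.
\]
\end{enumerate}
Then the $\pi_t$ are mutually AP-destroying, and so $M(G) \geq |T|$.
\end{lemma}

\begin{proof}
Write $\pi_t = a + f_t \circ \omega + \eta_t$, where $\eta_t$ takes values in $E$. Suppose that $\bx$ is nonconstant and $\Delta\pi_s(\bx) = \Delta\pi_t(\bx) = 0$ with $s \neq t$. Let $\by$ be the image of $\bx$ under $\omega$. Subtracting the two equations gives
\[
\Delta f_s(\by) - \Delta f_t(\by) = \Delta\eta_t(\bx) - \Delta\eta_s(\bx).
\]
The left side lies in $D(S)$ and the right side in $D(E)$, so both vanish by (i). Since the family is separating, $\by$ is constant. But then $\Delta a(\bx) = -\Delta\eta_t(\bx) \in D(E)$, contrary to (ii).
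\end{proof}

To produce separating families we need large AP-free sets.

\begin{theorem}[Behrend~\cite{beh}]\label{thm:behrend}
There is an absolute constant $\beta > 0$ such that for all $N \geq 1$, the set $\{0, \dots, N-1\}$ has a subset of size at least $N \exp(-\beta\sqrt{\log N})$ that contains no AP of integers.
\end{theorem}

Let $\rho(G)$ be the largest size of an AP-free subset of $G$. For an odd prime $p$, send each nonnegative integer less than $((p+1)/2)^j$ to its vector of digits in base $(p+1)/2$, viewed in $\FF_p^j$. For three such digits, $u_1 - 2u_2 + u_3$ has absolute value less than $p$. So three digit vectors form an AP only if the three integers do, and
\begin{equation}\label{eq:rho}
\rho(\FF_p^j) \geq \Bigl(\frac{p+1}{2}\Bigr)^{j} \exp\bigl(-\beta\sqrt{j \log p}\bigr).
\end{equation}
Because $(p+1)/2 \geq p^{5/8}$ for all $p \geq 3$, it follows that
\begin{equation}\label{eq:rho2}
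\rho(\FF_Q) \geq Q^{3/5} \qquad \text{for all sufficiently large odd prime powers } Q.
\end{equation}

Digits also let us place a prime field inside a thin slab of a group. An element of $\ZZ/n_1\ZZ \times \dots \times \ZZ/n_r\ZZ$ will be called \emph{$L$-small} if its first coordinate is represented by an integer of absolute value less than $n_1/L$. If the first coordinate of a random element is uniformly distributed on a subgroup of index $g$ in $\ZZ/n_1\ZZ$, then
\begin{equation}\label{eq:small}
\Pr(\text{the element is $L$-small}) \leq \frac{2}{L} + \frac{g}{n_1}.
\end{equation}

\begin{lemma}\label{lem:digits}
Let $H = \ZZ/n_1\ZZ \times \dots \times \ZZ/n_r\ZZ$ and $L \geq 1$, with $|H| \geq 4^{r+1}L$. There are an odd prime $P \geq |H|/(2 \cdot 4^r L)$ and an injection $\iota \colon \FF_P \to H$ such that every element of $D(\iota(\FF_P))$ is $L$-small, and such that $\Delta\iota(\bu) = \Delta\iota(\bu')$ implies $\Delta\bu = \Delta\bu'$ for all $\bu, \bu' \in \FF_P^3$.
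\end{lemma}

\begin{proof}
Put $b_1 = \lceil n_1/(4L) \rceil$ and $b_i = \lceil n_i/4 \rceil$ for $i \geq 2$. Then $N = b_1 \cdots b_r \geq |H|/(4^rL) \geq 4$, and Bertrand's postulate gives a prime $P$ with $N/2 < P \leq N$. Represent $u \in \FF_P$ by an integer in $[0,P)$, expand it as $\sum_i u_i b_1 \cdots b_{i-1}$ with $0 \leq u_i < b_i$, and set $\iota(u) = (u_1, \dots, u_r)$. Computed from these digits, the $i$th coordinate of $\Delta\iota(\bu) - \Delta\iota(\bu')$ is an integer of absolute value at most $4(b_i-1)$. This is less than $n_i$, and less than $n_1/L$ when $i=1$. So the element is $L$-small. If it vanishes in $H$, then all $r$ of these integers vanish, whence $\Delta\bu = \Delta\bu'$.
\end{proof}

It remains to choose $E$ and to find the bijections in Lemma~\ref{lem:round}(iii). When the rank is bounded, $E$ can be a generalized arithmetic progression of bounded dimension. Otherwise we use an expander, whose construction depends on the size of $p$.

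\subsection{The Case of Bounded Rank}\label{sec:rank}

Here we prove Theorem~\ref{thm:rank}. Implied constants in this subsection depend only on $r$. Since $M(G) \geq 1$, we may assume that $n$ is large in terms of $r$. Write $G = \ZZ/n_1\ZZ \times \dots \times \ZZ/n_r\ZZ$ with $n_1 \geq n^{1/r}$. For a function $\kappa$ on $G$ and a character $\chi$, put $\hk(\chi) = \sum_g \kappa(g)\chi(g)$. Convolutions are taken with respect to counting measure.

\begin{lemma}\label{lem:kernel}
Let $\varepsilon = 1/(400 \log n)$. There are a set $E \subset G$, a probability measure $\kappa$ on $G$, and a number $L = O(\log n)$ such that
\begin{enumerate}
\item[(a)] $\kappa$ and $\kappa * \kappa$ are supported on $E$;
\item[(b)] $|D(E)| \leq L$, and no nonzero element of $D(E)$ is $L$-small;
\item[(c)] $0 \leq \hk(\chi) < 1$ for all $\chi \neq 1$, and $\displaystyle \frac1n \sum_{\chi \neq 1} \frac{\hk(\chi)}{(1-\hk(\chi))^2} \leq \varepsilon$.
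\end{enumerate}
\end{lemma}

\begin{proof}
Let $h = r+5$, and let $\ell \geq 2$ be an integer to be fixed below. Choose $v_1, \dots, v_h \in G$ independently and uniformly, and put
\[
E = \Bigl\{ \sum_i m_i v_i : |m_i| \leq 2h\ell \Bigr\}, \qquad L = 16(33h\ell)^h .
\]
Given the $v_i$, let $\kappa$ be the law of $\sum_i m_i v_i$, where the $m_i$ are independent and each is a sum of $h$ independent copies of $u - u'$, with $u, u'$ independent and uniform on $\{0, \dots, \ell-1\}$. Then (a) holds.

Fix $\chi \neq 1$ and write $\chi(v_i) = \ee^{2\pi \sqrt{-1}\, \theta_i}$ with $|\theta_i| \leq 1/2$. We have $\hk(\chi) = \prod_i \phi(\theta_i)^h$, where
\[
\phi(\theta) = \Bigl( \frac{\sin \pi\ell\theta}{\ell \sin \pi\theta} \Bigr)^2 = 1 - 2\,\EE \sin^2\bigl(\pi (u-u')\theta\bigr).
\]
If $\ell|\theta| \leq 2/3$, then $\phi(\theta) \leq 1 - \ell^2\theta^2/4$, because $|\sin \pi x| \geq |x|$ for $|x| \leq 2/3$ and $\EE (u-u')^2 = (\ell^2-1)/6 \geq \ell^2/8$. If $\ell|\theta| > 2/3$ and $|\theta| \leq 1/2$, then $\phi(\theta) \leq 1/(4\ell^2\theta^2)$. In both cases $\phi(\theta) \leq (1+\ell^2\theta^2/4)^{-1}$. Setting $z = \frac{\ell}{2} \max_i |\theta_i|$, we obtain $0 \leq \hk(\chi) \leq (1+z^2)^{-h}$, and hence
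\[
\frac{\hk(\chi)}{(1-\hk(\chi))^2} \leq z^{-4}(1+z^2)^{2-h} \leq \min\{z^{-4}, z^{-2h}\} \qquad \text{if } z > 0 .
\]
Let $F(\chi)$ denote the left side if $z>0$, and put $F(\chi) = 0$ otherwise. If $\chi$ has order $m$, then $(\theta_1, \dots, \theta_h)$ is uniform on $(\frac1m\ZZ/\ZZ)^h$. So with $R = 2m/\ell$, the event $z = j/R$ has probability $O(j^{h-1}m^{-h})$ for each $j \geq 1$, and
\[
\EE F(\chi) \ll m^{-h} \Bigl( \sum_{1 \leq j \leq R} j^{h-5}R^4 + \sum_{j > R} j^{-h-1}R^{2h} \Bigr) \ll m^{-h}R^h \ll \ell^{-h}.
\]
By Markov's inequality, there is a constant $C_0 \geq 1$, depending only on $r$, such that $\frac1n \sum_{\chi \neq 1} F(\chi) \leq C_0\ell^{-h}$ with probability at least $3/4$. Now take $\ell$ minimal with $C_0 \ell^{-h} \leq \varepsilon$, so that $L = O(\log n)$.

If the $v_i$ do not generate $G$, they lie in the kernel of a nonzero homomorphism to $\ZZ/p\ZZ$ for some prime $p$. There are at most $p^r$ such homomorphisms for each $p$, so this has probability at most $\sum_p p^{r-h} < 1/10$. If the $v_i$ do generate $G$, then $z > 0$ for every $\chi \neq 1$. Thus (c) fails with probability less than $1/4 + 1/10$.

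Finally, every element of $D(E)$ has the form $\sum_i m_i v_i$ with $|m_i| \leq 16h\ell$, and there are at most $L/16$ such coefficient vectors. For a nonzero vector, the first coordinate of $\sum_i m_i v_i$ is uniform on a subgroup of index at most $16h\ell$. By~\eqref{eq:small}, the sum is $L$-small with probability at most $2/L + 16h\ell/n_1 \leq 3/L$. So (b) fails with probability at most $3/16$, and some choice of the $v_i$ satisfies all three conditions.
\end{proof}

Fix $E$, $\kappa$, $L$ as in Lemma~\ref{lem:kernel}, and apply Lemma~\ref{lem:digits} to $H = G$ to obtain $\iota \colon \FF_P \to G$ with $P \gg n/\log n$. Put $S = \iota(\FF_P)$ and $T = \FF_P$. Condition (i) of Lemma~\ref{lem:round} holds by (b). By~\eqref{eq:rho}, there is an AP-free set $Y \subset \FF_P$ with $|Y| \geq n^{3/4}$, and by Lemma~\ref{lem:digits} the family $f_t(y) = \iota(ty)$ is separating. It now suffices to satisfy (ii) and (iii).

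Take a set $X$ of size $n$ and a map $\omega \colon X \to Y$ whose fibers $X_y$ have size at most $\lceil n^{1/4} \rceil$. For a uniformly random map $a \colon X_y \to G$ and a nonconstant $\bx \in X_y^3$, the element $\Delta a(\bx)$ is uniform on $G$ or on $2G$, and $|2G| \geq n/2^r$. So the event
\[
\mathcal E_y \colon \quad \Delta a(\bx) \notin D(E) \ \text{ for all nonconstant } \bx \in X_y^3
\]
has probability at least $1 - \lceil n^{1/4} \rceil^3\, 2^r L/n \geq 1/2$. We choose $a$ on each fiber independently, and uniformly conditioned on $\mathcal E_y$. Then (ii) holds. Since $\mathcal E_y$ is unaffected by adding a constant to $a$, each value $a(x)$ is still uniform on $G$.

Define a real function $\Gamma$ on $G$ by $\widehat\Gamma(1) = 0$ and $\widehat\Gamma(\chi) = \hk(\chi)/(1-\hk(\chi))$ for $\chi \neq 1$. By (c), Fourier inversion, and Parseval's identity,
\[
\sum_g \Gamma(g) = 0, \qquad \max_g |\Gamma(g)| \leq \varepsilon, \qquad \sum_g \Gamma(g)^2 \leq \varepsilon .
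\]
Let $\mu_t(g)$ be the number of $x \in X$ with $a(x) + f_t(\omega(x)) = g$, and put $u_t = \mu_t * \Gamma$. We claim that for some choice of $a$,
\begin{equation}\label{eq:potential}
|u_t(g)| \leq 1/4 \qquad \text{for all } t \in T \text{ and } g \in G .
\end{equation}
Indeed, $u_t(g)$ is the sum of the independent random variables
\[
\xi_y = \sum_{x \in X_y} \Gamma\bigl(g - a(x) - f_t(y)\bigr) \qquad (y \in Y).
\]
Let $\lambda = \pm 1/(16\varepsilon)$, and write $\EE_0$ for expectation without the conditioning. As $\ee^s \leq 1+s+s^2$ for $|s| \leq 1$, we have $\EE_0 \ee^{\lambda\xi_y} \leq \exp(\lambda^2\varepsilon|X_y|/n)$. The variable $\xi_y$ has mean zero with or without the conditioning, and $\ee^s - 1 - s \geq 0$ for all real $s$. Therefore
\[
\EE \ee^{\lambda\xi_y} = 1 + \EE\bigl(\ee^{\lambda\xi_y} - 1 - \lambda\xi_y\bigr) \leq 1 + 2\bigl(\EE_0 \ee^{\lambda\xi_y} - 1\bigr) \leq \bigl(\EE_0 \ee^{\lambda\xi_y}\bigr)^2 .
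\]
Multiplying over $y$ gives $\EE \ee^{\lambda u_t(g)} \leq \exp(2\lambda^2\varepsilon)$, and so
\[
\Pr\bigl(|u_t(g)| > 1/4\bigr) \leq 2\exp\bigl(2\lambda^2\varepsilon - |\lambda|/4\bigr) = 2\exp\bigl(-1/(128\varepsilon)\bigr) \leq 2n^{-3}.
\]
There are at most $n^2$ pairs $(t,g)$, which proves the claim.

Fix such an $a$, and fix $t$. Comparing Fourier coefficients shows that the function $\nu = \mu_t * \kappa$ equals $1 + u_t - \kappa * u_t$. Put $w = u_t + 1/4$. By~\eqref{eq:potential},
\[
0 \leq w \leq \tfrac12 \leq \nu \qquad \text{and} \qquad (\nu - w) + \kappa * w = 1 .
\]
For each $x \in X$, start a random walk at $a(x) + f_t(\omega(x))$ and take one step with law $\kappa$. From the point $g'$ so reached, take a second step with law $\kappa$ with probability $w(g')/\nu(g')$, and otherwise stop. Let $W(x,g)$ be the probability that the walk ends at $g$. The rows of $W$ sum to $1$, and its column sums are the values of $(\nu - w) + \kappa * w$. So $W$ is doubly stochastic, and Birkhoff's theorem gives a bijection $\pi_t \colon X \to G$ with $W(x,\pi_t(x)) > 0$ for all $x$. By (a), this bijection satisfies (iii). Hence $M(G) \geq P \gg n/\log n$, and Theorem~\ref{thm:rank} is proved.

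\subsection{Matching Along an Expander}\label{sec:expander}

Let $G$ be an abelian group of order $n \geq 2$. Call a set $E \subset G$ of size $d$ \emph{expanding} if
\[
d \geq 1200 \log n \qquad \text{and} \qquad \Bigl| \sum_{v \in E} \chi(v) \Bigr| \leq \frac{d}{12} \quad \text{for all } \chi \neq 1 .
\]
We will find such sets by a random choice. If $\zeta_1, \dots, \zeta_d$ are independent complex random variables of modulus $1$ and mean $0$, and $d \geq 1200 \log n$, then Hoeffding's inequality for the real and imaginary parts gives
\begin{equation}\label{eq:hoeffding}
\Pr\bigl(|\zeta_1 + \dots + \zeta_d| > d/12\bigr) \leq 4\ee^{-d/576} \leq 4n^{-2}.
\end{equation}
We also need the following form of the matrix Chernoff bound.

\begin{theorem}[Tropp~{\cite[Theorem~1.1]{tro}}]\label{thm:tropp}
Let $Z_1, \dots, Z_m$ be independent random positive semidefinite $n \times n$ matrices, each of operator norm at most $R$. If $\|\sum_i \EE Z_i\| \leq \mu \leq \tau$, then
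\[
\Pr\Bigl( \Bigl\| \sum_i Z_i \Bigr\| \geq \tau \Bigr) \leq n \,(\ee\mu/\tau)^{\tau/R}.
\]
\end{theorem}

\begin{lemma}\label{lem:expander}
Let $E \subset G$ be expanding, and let $S \subset G$ satisfy $D(S) \cap D(E) = \{0\}$. Let $A \subset S$ be AP-free, and let $f_t \colon Y \to S$ $(t \in T)$ be a separating family with $|T| \leq n$. If $|A||Y| \geq n$, then $M(G) \geq |T|$.
\end{lemma}

\begin{proof}
Take any $X \subset Y \times A$ of size $n$, and choose $g_y \in G$ $(y \in Y)$ independently and uniformly. Put $\omega(y,\alpha) = y$ and $a(y,\alpha) = \alpha + g_y$. If $\omega$ is constant on a nonconstant triple $\bx$, then $\Delta a(\bx)$ is a nonzero element of $D(S)$, because $A$ is AP-free. So conditions (i) and (ii) of Lemma~\ref{lem:round} hold.

For (iii), fix $t$, and form the bipartite graph that joins each $x \in X$ to the $d$ elements of
\[
E_x = a(x) + f_t(\omega(x)) + E .
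\]
Each $E_x$ is a uniformly random translate of $E$. Translates coming from different fibers of $\omega$ are independent, and those from one fiber are disjoint, since $(A-A) \cap (E-E) = \{0\}$. The degree of a vertex $g \in G$ is therefore a sum of independent $\{0,1\}$-valued variables, one for each fiber, and it has mean $d$. By Chernoff's bound, all degrees are at least $d/2$, except with probability at most $n\ee^{-d/8}$.

Let $B$ be the $X \times G$ incidence matrix of the graph, and let $\Pi$ be the orthogonal projection of $\mathbb R^G$ onto the functions with sum zero. Then
\[
\Pi B^{\mathsf T} B \Pi = \sum_{y \in Y} Z_y, \qquad \text{where} \quad Z_y = \Pi \Bigl( \sum_{\omega(x) = y} \one_{E_x} \one_{E_x}^{\mathsf T} \Bigr) \Pi .
\]
The $Z_y$ are independent and positive semidefinite, and $\|Z_y\| \leq d$ by disjointness. Moreover $\sum_y \EE Z_y = \Pi \bigl( \sum_{g \in G} \one_{g+E} \one_{g+E}^{\mathsf T} \bigr) \Pi$, whose eigenvalues are $0$ and the numbers $|\sum_{v \in E} \chi(v)|^2 \leq d^2/144$ for $\chi \neq 1$. Theorem~\ref{thm:tropp} with $\tau = d^2/16$ shows that $\|B\Pi\| \leq d/4$, except with probability at most $n(\ee/9)^{d/16} \leq n\ee^{-d/16}$.

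The two exceptional probabilities add up to less than $1/n$, so we may choose the $g_y$ such that both conclusions hold for every $t$. For $U \subset X$ and $V \subset G$, the number of edges between $U$ and $V$ is $e(U,V) = \one_U^{\mathsf T} B \one_V = d|U||V|/n + \one_U^{\mathsf T} B\Pi \one_V$. Thus
\begin{equation}\label{eq:mixing}
\Bigl| e(U,V) - \frac{d|U||V|}{n} \Bigr| \leq \frac d4 \sqrt{|U||V|} .
\end{equation}
If the graph had no perfect matching, Hall's theorem would give sets $U$ and $V$ with $|U| + |V| = n+1$ and $e(U,V) = 0$. By~\eqref{eq:mixing}, $|U||V| \leq n^2/16$, so the smaller of the two sets has size $s$ with $1 \leq s \leq n/8$. Its neighbors lie in the complement of the other set, which has size $s-1$. Counting the edges at the smaller set and using~\eqref{eq:mixing} again, we find that
\[
\frac{ds}{2} \leq \frac{ds^2}{n} + \frac{ds}{4} \leq \frac{3ds}{8},
\]
a contradiction. So (iii) holds, and Lemma~\ref{lem:round} applies.
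\end{proof}

In the next two subsections, $G = (\ZZ/p\ZZ)^k$ with $p$ odd and $k \geq 30$, and $q = p^k$ exceeds a suitable absolute constant.

\subsection{The Case of Small $p$}\label{sec:smallp}

In this case we take $S$ to be a subgroup. The argument is valid for all odd $p$, but its cost grows with $p$. Let $d$ be the least power of $p$ with $d \geq 1200 \log q$. Since $p \leq q^{1/30}$, we have $d \leq 1200\, p \log q \leq q^{1/24}$. Put $Q = q/d^4 \geq q^{5/6}$, and identify $G$ with $\FF_Q \times \FF_d^4$. Let
\[
J = \{1,2,3,4\} \ \text{ if } p > 3, \qquad J = \{1,2,4,5\} \ \text{ if } p = 3 .
\]
Choose $w_x \in \FF_Q$ $(x \in \FF_d)$ independently and uniformly, and put
\[
v(x) = \bigl(w_x, (x^j)_{j \in J}\bigr), \qquad E = \{ v(x) : x \in \FF_d \}, \qquad S = \FF_Q \times \{0\} .
\]
To see that $E$ can be made expanding, we use Weil's bound.

\begin{theorem}[Weil; see~{\cite[Theorem~5.38]{ln}}]\label{thm:weil}
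Let $\psi$ be a nontrivial additive character of $\FF_d$, and let $F \in \FF_d[x]$ have degree $m \geq 1$ prime to $d$. Then $|\sum_{x \in \FF_d} \psi(F(x))| \leq (m-1)\sqrt d$.
\end{theorem}

All exponents in $J$ are prime to $p$. So if $\chi \neq 1$ is trivial on $S$, then $|\sum_x \chi(v(x))| \leq 4\sqrt d \leq d/12$. If $\chi$ is nontrivial on $S$, then the $\chi(v(x))$ are independent with mean zero, and~\eqref{eq:hoeffding} applies. Hence $E$ is expanding with probability at least $1 - 4/q$, and we fix such a choice.

Next we check that $D(S) \cap D(E) = \{0\}$. Note that $D(S) = S$, and suppose that
\[
g = v(x_1) - 2v(x_2) + v(x_3) - v(x_1') + 2v(x_2') - v(x_3') \in S .
\]
If $p > 3$, then the multisets $\{x_1,x_3,x_2',x_2'\}$ and $\{x_1',x_3',x_2,x_2\}$ have the same first four power sums. They are equal by Newton's identities, so $g = 0$. If $p = 3$, collect terms to write $g = \sum_x c_x v(x)$, where $c_x \in \FF_3$ is nonzero for at most six $x$. We have $\sum_x c_x = 0$ and $\sum_x c_x x^j = 0$ for $j \in \{1,2,4,5\}$, and cubing the equation for $j=1$ gives the one for $j=3$. By Vandermonde's determinant, all $c_x$ vanish, so again $g = 0$.

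By~\eqref{eq:rho2}, there is an AP-free set $A \subset S \cong \FF_Q$ with $|A| \geq Q^{3/5} \geq q^{1/2}$. Applying Lemma~\ref{lem:expander} with $Y = A$ and $f_t(y) = ty$ $(t \in \FF_Q)$, we conclude that
\begin{equation}\label{eq:smallp}
M(q) \geq Q \geq \frac{q}{(1200\, p \log q)^4}.
\end{equation}

\subsection{The Case of Large $p$}\label{sec:largep}

Suppose now that $\log p > (\log q)^{1/3}$. A proper subgroup is too small to serve as $S$, so we use Lemma~\ref{lem:digits} on a few of the coordinates instead. Put $d = \lceil 1200 \log q \rceil$ and $L = 12d^6$. Since $q$ is large, so is $p$, and $L \leq p^{1/10}$.

Choose $v_1, \dots, v_d \in G$ independently and uniformly, and let $E = \{v_1, \dots, v_d\}$. By~\eqref{eq:hoeffding}, the $v_i$ are distinct and $E$ is expanding, except with probability at most $(d^2+4)/q$. The elements of $D(E)$ are the values of at most $d^6$ integer combinations of the $v_i$, with coefficients of absolute value at most $4 < p$. Each nontrivial combination is uniform on $G$, so by~\eqref{eq:small} it is $L$-small with probability at most $3/L$. As $3d^6/L = 1/4$, we may fix an expanding $E$ such that no nonzero element of $D(E)$ is $L$-small.

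Let $\gamma = 3 + 3\beta^2$, with $\beta$ as in Theorem~\ref{thm:behrend}, and put
\[
r = \lceil 4\gamma k/\log p \rceil, \qquad Q = p^{k-r} .
\]
Then $r \leq k/2$, because $p$ is large. Identify $G$ with $\FF_p^r \times \FF_Q$, keeping the first coordinate. Lemma~\ref{lem:digits} for $H = \FF_p^r$ gives $\iota \colon \FF_P \to \FF_p^r$ with
\[
P \geq \frac{p^r}{2 \cdot 4^r L} \geq \Bigl( \frac{p}{8L} \Bigr)^r \geq p^{5r/6}.
\]
Let $S = \iota(\FF_P) \times \FF_Q$. Every element of $D(S)$ is $L$-small, so $D(S) \cap D(E) = \{0\}$.

Both $P$ and $Q$ are at least $p^{5r/6}$. By~\eqref{eq:rho2}, a set $Y$ of size $\lceil p^{r/2} \rceil$ admits injections $\alpha \colon Y \to \FF_P$ and $\alpha' \colon Y \to \FF_Q$ with AP-free images. The maps
\[
f_{(s,t)}(y) = \bigl( \iota(s\,\alpha(y)),\, t\,\alpha'(y) \bigr), \qquad (s,t) \in \FF_P \times \FF_Q,
\]
take values in $S$. They form a separating family, because $\Delta f_{(s,t)}(\by)$ determines $s\,\Delta\alpha(\by)$ and $t\,\Delta\alpha'(\by)$, and $\Delta\alpha(\by)$ and $\Delta\alpha'(\by)$ are nonzero when $\by$ is nonconstant.

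By averaging over the translates of a largest AP-free subset of $G$, we find an AP-free set $A \subset S$ with $|A| \geq \rho(G)|S|/q$. Using~\eqref{eq:rho} and the inequality $\beta\sqrt{k \log p} \leq \frac{1}{10}\log p + 3\beta^2 k$, we obtain
\[
\frac{q}{|A|} \leq 2 \cdot 4^r L \cdot 2^k \exp\bigl(\beta\sqrt{k \log p}\bigr) \leq p^{1/5}\ee^{\gamma k} \leq p^{r/4} \cdot p^{r/4} \leq |Y| .
\]
So Lemma~\ref{lem:expander} applies. Since $k/\log p = (\log q)/(\log p)^2 < (\log q)^{1/3}$, it yields
\begin{equation}\label{eq:largep}
M(q) \geq PQ \geq \frac{q}{2 \cdot 4^r L} \geq q \exp\bigl(-O((\log q)^{1/3})\bigr).
\end{equation}

\subsection{Remaining Cases}

The upper bound in Theorem~\ref{thm:main} was proved at the start of this section, and the bound $M(q) \geq c_k q/\log q$ is a case of Theorem~\ref{thm:rank}. The latter implies the other two lower bounds when $k < 30$. For bounded $q$, they follow from $M(q) \geq 1$ after adjusting $c$ and $C$. In all other cases, \eqref{eq:smallp} gives $M(q) \geq cq/(p \log q)^4$. The first lower bound follows from~\eqref{eq:smallp} if $\log p \leq (\log q)^{1/3}$, and from~\eqref{eq:largep} otherwise. This proves Theorem~\ref{thm:main}.

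\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

Put $m = \lfloor 2k/3 \rfloor$ and $r = k-m$, so that $1 \leq r \leq m \leq 2r$ for all $k \geq 2$. Choose an $r$-dimensional $\FF_p$-subspace $K \subset \FF_{p^m}$, and let $X = \FF_{p^m} \times K$. The $p^m+1$ subspaces
\[
K_t = \{ (ty,y) : y \in K \} \quad (t \in \FF_{p^m}), \qquad K_\infty = K \times \{0\}
\]
of $X$ have dimension $r$, and any two of them meet only in $0$.

Choose an $m$-dimensional $\FF_p$-subspace $V \subset \FF_{p^{2r}}$, and identify $(\ZZ/p\ZZ)^k$ with $V \times \FF_{p^r}$. The norm $N \colon \FF_{p^{2r}} \to \FF_{p^r}$ vanishes only at $0$ and satisfies
\[
N(w-v) - 2N(w) + N(w+v) = 2N(v).
\]
For each $t \in \FF_{p^m} \cup \{\infty\}$, choose a linear isomorphism $(\lambda_t,\lambda_t') \colon X \to V \times \FF_{p^r}$ with $\ker \lambda_t = K_t$, and define a bijection $\pi_t \colon X \to V \times \FF_{p^r}$ by
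\[
\pi_t(x) = \bigl( \lambda_t(x),\ \lambda_t'(x) + N(\lambda_t(x)) \bigr).
\]

Suppose that $\Delta\pi_s(\bx) = \Delta\pi_t(\bx) = 0$ with $s \neq t$. The first coordinates show that $\Delta\bx \in K_s \cap K_t = \{0\}$, so $\bx = (x-v,x,x+v)$ for some $x, v \in X$. The second coordinates then give $2N(\lambda_s(v)) = 2N(\lambda_t(v)) = 0$. As $p$ is odd, $v \in K_s \cap K_t = \{0\}$, and $\bx$ is constant. Thus the $p^m+1$ bijections $\pi_t$ are mutually AP-destroying. \qed

\end{document}
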